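\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=25mm,vmargin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{de}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prs}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{length}

\title{A varifold framework for the existence of\\ Karcher means of elastic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article settles the existence problem for Karcher means of finitely many open curves in the square root velocity shape space. These means are the templates used in elastic shape analysis and in the Fisher--Rao registration of functional data. Following a strategy of Charlier, Charon and Trouv\'e for atlases of functional shapes, we extend the problem to measures with a prescribed marginal, where it always has a solution, and we show that a mean exists exactly when some solution is carried by a graph. We then prove that every finite family of absolutely continuous scalar functions has a mean and an optimal joint alignment. For two functions, this decides the case left open by Bruveris' theorem on optimal reparametrizations. The second part of the article shows that the answer is the opposite for curves. For every $d\geq 2$ and $N\geq 3$ there are $N$ smooth curves in $\R^d$ without a mean, and for $N=4$ such data contain a nonempty open set for the $C^3$ topology. Means can also fail to exist when rotations are factored out.
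\end{abstract}

\tableofcontents

\section{Introduction}
The square root velocity framework \cite{SKJJ,SK} is a standard way of doing statistics on curves whose parametrization carries no information. A change of variables turns a first order Riemannian metric into the flat $L^2$ metric, and the distance between two shapes is what remains after the best reparametrization. For scalar functions, the same construction gives the Fisher--Rao registration of functional data \cite{SWKKM,MRSS}. In both settings the analysis of a sample starts from a template, defined as its Karcher mean. The data are aligned to the template and their variability is measured around it.

Our purpose is to decide whether this template exists. The shape space is complete but not locally compact, and the distance depends nonlinearly on the tangent vector, so a minimizing sequence may gain by oscillating faster and faster. The available results on optimal reparametrizations \cite{LRK,Bruveris} concern two curves and leave the case of three or more untouched.

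Charlier, Charon and Trouv\'e \cite{CCT} met a similar lack of semicontinuity when averaging signals carried by surfaces. They replace a signal by a measure on the product of its support and its range, called a functional varifold, and minimize over all measures with the right marginal on the support. They then perturb the minimizer inside each fibre to show that it comes from a function. We apply this idea with time as the support, and with the square roots of the $N$ warping speeds as the signal (Section~\ref{sec:relax}). The extended problem always has a solution, and a Karcher mean exists if and only if some solution is carried by a graph (Theorem~\ref{thm:criterion}). In \cite{CCT} the return to a graph is forced by a large quadratic penalty on the signal. There is no such penalty here, and the outcome depends on the dimension.

For scalar functions, a rearrangement always brings us back to a graph. Thus every finite sample of absolutely continuous functions has a Karcher mean and an optimal joint alignment (Theorem~\ref{thm:scalar}). For curves, the optimal measure may have two atoms in each fibre over a set of times of positive measure, and then there is no mean. This happens for a circular arc and two helices (Proposition~\ref{prop:helix}), and for three smooth plane curves (Theorem~\ref{thm:plane}). We obtain the complete list of dimensions and sample sizes for which means always exist, both for smooth and for absolutely continuous data (Corollary~\ref{cor:class}). The failure is stable: it holds on a whole neighbourhood of four explicit analytic plane curves (Theorem~\ref{thm:open}).

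The longer proofs are collected in the appendices. Sections~\ref{sec:scalar} and~\ref{sec:curves} can be read in either order after Section~\ref{sec:relax}, and the reader who only wants a counterexample will find the shortest one in Section~\ref{ssec:helix}.

\section{Square root velocity framework for curves}
We recall the shape space, review what is known about existence, and rewrite the search for a mean as a problem on reparametrizations alone.

\subsection{Shape space and Karcher means}
A \emph{curve} is an absolutely continuous map $c$ from a compact interval to $\R^d$. It is \emph{regular} if it is $C^1$ and $c'$ does not vanish. Its square root velocity function (SRVF) is $q=c'/\sqrt{|c'|}$, with $q=0$ where $c'=0$. Every $q\in L^2$ is the SRVF of a curve, unique up to translation, of length $\|q\|^2$. A \emph{warping} is an absolutely continuous nondecreasing surjection $x$ between compact intervals. The SRVF of $c\circ x$ is $q*x\doteq(q\circ x)\sqrt{x'}$, and $\|q*x\|=\|q\|$. The elastic distance is
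\begin{equation}\label{eq:dist}
\dist(c,\tilde c)\doteq\inf_{x,\tilde x}\|q*x-\tilde q*\tilde x\|,
\end{equation}
where the two warpings are defined on a common interval.

We use the following facts from \cite[Section 5]{Bruveris}; see also \cite{LRK}. The function $\dist$ is a pseudo-distance. It vanishes exactly when the two curves have the same arc length parametrization up to translation. The infimum does not change if $x$ is required to be the identity. Therefore
\[
\dist(c,\tilde c)^2=\|q\|^2+\|\tilde q\|^2-2S(q,\tilde q),\qquad S(q,\tilde q)\doteq\sup_{\tilde x}\prs{q,\tilde q*\tilde x}_{L^2}.
\]
We also use freely the formula $\int g(x(t))x'(t)dt=\int g$ for warpings, and the fact that two absolutely continuous functions have the same derivative almost everywhere on the set where they coincide.

\begin{de}
Given curves $c_1,\dots,c_N$ and weights $w_i>0$ of sum $1$, a \emph{Karcher mean} is a minimizer, among all curves in $\R^d$, of
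\[
J(c)\doteq\sum_{i=1}^Nw_i\dist(c,c_i)^2 .
\]
\end{de}
As in \cite{CCT}, the term refers here to a global minimizer, also called a Fr\'echet mean. Some authors use it for local minimizers as well.

\subsection{Existence problems: state of the art}\label{ssec:art}
Existence for a class of one-dimensional matching problems was studied by Trouv\'e and Younes \cite{TY}. For the distance \eqref{eq:dist}, Lahiri, Robinson and Klassen \cite{LRK} proved that the infimum is attained when one curve is piecewise linear. Bruveris \cite{Bruveris} then proved that
\begin{itemize}
\item[(B1)] the infimum in \eqref{eq:dist} is attained for any two $C^1$ curves;
\item[(B2)] if $d\geq2$, it is not attained for a certain pair of Lipschitz curves.
\end{itemize}
This leaves undecided the case of general absolutely continuous functions with $d=1$. An extension of the framework to curves of bounded variation is given in \cite{Grasmair}.

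Less is known about means. The usual algorithm alternates between aligning and averaging, and \cite{SWKKM} shows that the values of $J$ converge along the iterations. Recently, Chabassier, Olivier, Josse and Scornet \cite{COJS} defined the elastic mean of a probability law on scalar functions and proved that it is well posed under a set of geometric assumptions on the law. Means in orbit spaces are related to Euclidean averages of aligned data in \cite{MNW}. For $N\geq3$ we know of no earlier counterexample, and of no earlier existence theorem free of assumptions on the sample.

\subsection{Variational formulation}
From now on, $q_i\in L^2(I_i,\R^d)$ denotes $w_i$ times the SRVF of $c_i$, that is, the SRVF of $w_i^2c_i$. If $c$ has SRVF $q$, then
\begin{equation}\label{eq:G}
J(c)=\sum_iw_i\len(c_i)-G(q),\qquad G(q)\doteq2\sum_iS(q,q_i)-\|q\|^2 .
\end{equation}
The problem depends only on $(q_i)$, and every family $(q_i)$ arises for every choice of weights. All our results therefore hold for arbitrary weights, and we shall speak of the means of $(q_i)$.

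An \emph{alignment} is a family $x=(x_i)$ of warpings from a common interval $T$ onto the intervals $I_i$. We set
\[
Q_x\doteq\sum_iq_i*x_i,\qquad E(x)\doteq\|Q_x\|^2,\qquad E^*\doteq\sup_xE(x),
\]
and call $x$ \emph{optimal} if $E(x)=E^*$. For $N=2$, the optimal alignments are the minimizers in \eqref{eq:dist}. Completing the square in \eqref{eq:G} gives
\begin{equation}\label{eq:square}
G(q)=\sup_x\big(E(x)-\|q-Q_x\|^2\big),
\end{equation}
where $x$ ranges over the alignments defined on the domain of $q$. Hence $\sup G=E^*$, and $Q_x$ is the SRVF of a Karcher mean whenever $x$ is optimal. The converse is less clear, since by (B2) the distances from a mean to the data might not be attained.

\section{Varifold relaxation of the mean problem}\label{sec:relax}
We now enlarge the set of alignments until $E$ has a maximum. The construction is modelled on \cite[Section 5]{CCT}. In the language of control theory, the measures below are Young's relaxed controls \cite{Young}.

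\subsection{Representation of alignments as measures}
\begin{de}
A \emph{varifold alignment} is a finite measure $\nu=dt\,\nu_t(du)$ on $T\times[0,\infty)^N$, with $T$ a compact interval, such that $\int u_i^2d\nu=|I_i|$ for all $i$. Its \emph{path} is the alignment $x$ with $x_i'(t)=\int u_i^2d\nu_t$. We put
\[
Q_\nu(t,u)\doteq\sum_iq_i(x_i(t))\,u_i,\qquad \tE(\nu)\doteq\int|Q_\nu|^2d\nu .
\]
\end{de}
An alignment $x$ is represented by $\nu_t=\delta_{\sqrt{x'(t)}}$, the root being taken coordinatewise, and then $\tE(\nu)=E(x)$. Such measures are called \emph{pure}. For any $\nu$ and any nonnegative Borel function $g$,
\begin{equation}\label{eq:cov}
\int g(x_i(t))\,u_i^2\,d\nu=\int_{I_i}g .
\end{equation}
In particular $Q_\nu$ is well defined in $L^2(\nu)$.

Let $L\doteq\sum_i|I_i|$ and $U\doteq\{u\in[0,\infty)^N:|u|=1\}$. We call $\nu$ \emph{normalized} if it is a measure on $[0,L]\times U$ whose first marginal is Lebesgue measure, and we write $\M$ for the set of these. Their paths are $1$-Lipschitz, with $\sum_ix_i'=1$. Any $\nu$ can be normalized: with $\sigma(t)\doteq\sum_i(x_i(t)-\min I_i)$, take the image of $|u|^2\nu$ under $(t,u)\mapsto(\sigma(t),u/|u|)$. This preserves $\tE$, preserves purity, and reparametrizes the path.

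\subsection{Properties of the extended functional}
\begin{lemma}\label{lem:cont}
The set $\M$ is compact for weak convergence, and its pure elements are dense. The energy $\tE$ is jointly continuous in $\nu\in\M$ and $(q_i)\in\prod_iL^2(I_i)$.
\end{lemma}
\begin{proof}
The set $\M$ is a closed set of measures of mass $L$ on a compact space, hence compact. For density, cut $[0,L]$ into short intervals and $U$ into small cells $U_k$. On each short interval $T$, use successively, for the duration $\nu(T\times U_k)$, the constant vector whose $i$-th coordinate is the root mean square of $u_i$ for $\nu$ on $T\times U_k$. This vector belongs to $U$ and is close to $U_k$. The resulting measure is pure, has the same integrals of $u_i^2$, and tends to $\nu$ as the partitions are refined.

By \eqref{eq:cov}, replacing $(q_i)$ by $(\tilde q_i)$ changes $Q_\nu$ by at most $\sum_i\|q_i-\tilde q_i\|$ in $L^2(\nu)$, uniformly in $\nu$. It is thus enough to prove continuity in $\nu$ for fixed continuous $q_i$. If $\nu^n\to\nu$, the paths converge pointwise because $\nu(\{t\}\times U)=0$, and uniformly because they are $1$-Lipschitz. Then $Q_{\nu^n}\to Q_\nu$ uniformly, and $\tE(\nu^n)\to\tE(\nu)$.
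\end{proof}

Consequently $E^*$ is the maximum of $\tE$ over all varifold alignments, and it depends continuously on $(q_i)$. We call the maximizers \emph{optimal}. A perturbation inside the fibres gives a necessary condition.

\begin{lemma}\label{lem:split}
If $\nu$ is optimal, then $\prs{Q_\nu,q_i(x_i)}\geq|q_i(x_i)|^2u_i$ at $\nu$-almost every point where $u_i>0$.
\end{lemma}
\begin{proof}
On a Borel set $Z$, replace each $\delta_u$ by $\delta_{u-u_ie_i}+\delta_{u_ie_i}$, where $e_i$ is the $i$-th basis vector. The path is unchanged, and the energy increases by
\[
2\int_Zu_i\big(|q_i(x_i)|^2u_i-\prs{Q_\nu,q_i(x_i)}\big)d\nu .
\]
This must be nonpositive for every $Z$.
\end{proof}

\subsection{Going back to curves}
\begin{thm}\label{thm:criterion}
For any $q_1,\dots,q_N\in L^2$:
\begin{itemize}
\item optimal varifold alignments exist, and their energy is $E^*$;
\item a Karcher mean exists if and only if there is an optimal alignment, that is, if and only if some optimal varifold alignment is pure.
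\end{itemize}
\end{thm}
\begin{proof}
It remains to produce an optimal alignment from a mean. Let $q_0\in L^2(I_0)$ be the SRVF of a mean. If $q_0=0$, then $E^*=G(0)=0$ and every alignment is optimal. Otherwise we parametrize the mean by arc length, so that $|q_0|=1$. By \eqref{eq:square} there are alignments $x^n$ on $I_0$ with $E(x^n)\to E^*$ and $\|q_0-Q_{x^n}\|\to0$.

Regard $(\mathrm{id},x^n)$ as alignments of $N+1$ functions, normalize them, and extract a weak limit $\hat\nu$, with path $(x_0,x)$. Let $\nu$ be the image of $\hat\nu$ when the coordinate $u_0$ is forgotten. Lemma~\ref{lem:cont}, applied to the family $(0,q_1,\dots,q_N)$, shows that $\nu$ is optimal. Applied to $(-q_0,q_1,\dots,q_N)$, it shows that $Q_\nu=u_0\,q_0(x_0(t))$ for $\hat\nu$-almost every point. Thus $Q_\nu=|Q_\nu|\theta(t)$, where the unit vector $\theta(t)\doteq q_0(x_0(t))$ does not depend on $u$.

Put $a_i(t)\doteq\prs{\theta(t),q_i(x_i(t))}$. By Lemma~\ref{lem:split}, $a_i(t)\geq0$ for almost every $t$ with $x_i'(t)>0$. Minkowski's inequality now gives
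\[
\int|Q_\nu|^2d\nu_t=\int\Big(\sum_ia_iu_i\Big)^2d\nu_t\leq\Big(\sum_ia_i\sqrt{x_i'}\Big)^2\leq|Q_x(t)|^2 .
\]
Hence $E(x)\geq\tE(\nu)=E^*$.
\end{proof}

\subsection{Mean varifolds}
Even when there is no mean, minimizing sequences have geometric limits. A curve $c$ with SRVF $q$ defines an oriented varifold $\mu_c$ on $\R^d\times\mathbb S^{d-1}$ by $\mu_c(\omega)\doteq\int\omega(c,q/|q|)|q|^2dt$. Similarly, for $\nu\in\M$ we set
\[
c_\nu(t)\doteq\int_{[0,t]\times U}|Q_\nu|Q_\nu\,d\nu,\qquad
\mu_\nu(\omega)\doteq\int\omega\big(c_\nu(t),Q_\nu/|Q_\nu|\big)|Q_\nu|^2d\nu .
\]
\begin{prop}\label{prop:limit}
Let $(c^n)$ be a minimizing sequence for $J$ of curves starting at the origin. Along a subsequence, $\mu_{c^n}$ converges weakly to $\mu_\nu$ for some optimal $\nu\in\M$.
\end{prop}
\begin{proof}
Let $q^n$ be the SRVF of $c^n$. By \eqref{eq:square}, choose $x^n$ with $E(x^n)\to E^*$ and $\|q^n-Q_{x^n}\|\to0$. A subsequence of the normalized $x^n$ converges to an optimal $\nu$. Let $\omega$ be bounded and Lipschitz. The maps $Q\mapsto|Q|Q$ and $Q\mapsto\omega(p,Q/|Q|)|Q|^2$ have increments bounded by $C(|Q|+|\tilde Q|)|Q-\tilde Q|$, uniformly in $p$. So, on bounded sets of $L^2$, changing $Q$ by $\varepsilon$ in $L^2$ changes the curve uniformly by $O(\varepsilon)$, and changes $\mu(\omega)$ by $O(\varepsilon)$. We may therefore replace $q^n$ by $Q_{x^n}$, and then the $q_i$ by continuous functions. In that case the integrands converge uniformly, as in Lemma~\ref{lem:cont}.
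\end{proof}

\section{Existence results for scalar functions}\label{sec:scalar}
\subsection{Introduction}
When $d=1$ there are only two directions. An optimal varifold alignment may advance the increasing and the decreasing functions at the same time, in two separate atoms. If each function is monotone on the piece being traversed, the two groups can be advanced one after the other at no cost. The difficulty is that an absolutely continuous function need not be monotone on any interval. We shall see that optimality itself provides monotonicity at almost every time where it is needed.

\begin{thm}\label{thm:scalar}
Let $c_1,\dots,c_N$ be absolutely continuous real functions, with arbitrary weights. Then:
\begin{itemize}
\item they have a Karcher mean;
\item they have an optimal alignment. In particular, for $d=1$ the infimum in \eqref{eq:dist} is always attained.
\end{itemize}
\end{thm}

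By Theorem~\ref{thm:criterion} the two statements are equivalent, and the first one depends only on the shapes. We may thus discard constant functions and use arc length parametrizations, so that each $q_i$ is a Borel function with values in $\{-1,1\}$.

\subsection{Structure of the relaxed solution}
For an alignment $x$ and a sign $\sigma\in\{+,-\}$, define
\[
m_i^\sigma\doteq x_i'\,\one_{\{q_i(x_i)=\sigma1\}},\qquad
\Phi(x)\doteq\sum_\sigma\int\Big(\sum_i\sqrt{m_i^\sigma}\Big)^2dt .
\]
If $\nu$ has path $x$, then $\tE(\nu)\leq\Phi(x)$, by $(a-b)^2\leq a^2+b^2$ for $a,b\geq0$ and Minkowski's inequality. Equality holds for $\nu_t=\delta_{\sqrt{m^+}}+\delta_{\sqrt{m^-}}$. By Theorem~\ref{thm:criterion}, $\Phi$ has maximum $E^*$, attained at some normalized alignment $x$, which we fix. The integrands of $\Phi(x)$ and $E(x)$ agree outside the set
\[
C\doteq\Big\{t:\ \sum_im_i^+(t)>0\ \text{ and }\ \sum_im_i^-(t)>0\Big\}.
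\]

\begin{lemma}\label{lem:mono}
Almost every $t\in C$ has a neighbourhood $T$ such that each $q_i$ is almost everywhere constant on $x_i(T)$.
\end{lemma}
The proof is given in Appendix~\ref{app:mono}. The idea is that a small amount $b$ of the wrong sign, inside a window of size $h$, can be rematched so as to earn an amount of order $\sqrt{bh}$, whereas it earns only $o(\sqrt{bh})$ along $x$.

\subsection{Existence of the mean}
\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $O$ be the open set of times in $(0,L)$ having a neighbourhood as in Lemma~\ref{lem:mono}. Write $O$ as a countable union of compact intervals with disjoint interiors, each contained in such a neighbourhood. On each of these intervals every moving index has a constant sign. We modify $x$ there as follows. During the first half, the indices of sign $+$ follow $x$ at double speed while the others wait. During the second half, the indices of sign $-$ do the same.

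The new path $y$ agrees with $x$ at the endpoints of the intervals and outside $O$. It is nondecreasing and $2$-Lipschitz, hence an alignment. Each interval contributes the same amount to $E(y)$ as to $\Phi(x)$. Outside $O$ we have $y'=x'$ almost everywhere, and $C\setminus O$ is negligible by Lemma~\ref{lem:mono}. Therefore $E(y)=\Phi(x)=E^*$.
\end{proof}

\section{Non-existence results for curves}\label{sec:curves}
\subsection{Introduction}
Suppose that $q_2$ makes an acute angle with $q_1$ and with $q_3$, while $q_1$ and $q_3$ make an obtuse angle. The template may then do better by serving the pairs $\{1,2\}$ and $\{2,3\}$ separately. At a single point, this is the clustering known for Hellinger--Kantorovich barycenters of Dirac masses \cite{FMS,BMS}; see \cite{BHK,CI} for links between that distance and square root metrics. What we add is that the geometry of the curves can keep the three parameters synchronized, so that the two clusters cannot be visited in turn. The next lemma is the tool for three curves.

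\begin{lemma}\label{lem:calib}
Let $N=3$, $|q_i|=1$ and $a_{ij}\doteq\prs{q_i(x_i),q_j(x_j)}$. Suppose that positive continuous functions $g_i=g_i(x_i)$ satisfy, on $I_1\times I_2\times I_3$,
\[
a_{12}\leq\sqrt{g_1g_2},\qquad a_{23}\leq\sqrt{g_2g_3},\qquad a_{13}<-\sqrt{g_1g_3}.
\]
Then $\tE(\nu)\leq\sum_i\int_{I_i}(1+g_i)$. Equality holds if and only if $\nu$-almost every point with $u\neq0$ is in one of the two modes
\begin{align*}
&\text{\rm(A)}\qquad u_3=0,\quad g_1u_1^2=g_2u_2^2,\quad a_{12}=\sqrt{g_1g_2};\\
&\text{\rm(B)}\qquad u_1=0,\quad g_3u_3^2=g_2u_2^2,\quad a_{23}=\sqrt{g_2g_3}.
\end{align*}
\end{lemma}
\begin{proof}
We have the identity
\begin{align*}
\sum_i(1+g_i)u_i^2-\Big|\sum_iq_iu_i\Big|^2={}&\big(\sqrt{g_1}u_1-\sqrt{g_2}u_2+\sqrt{g_3}u_3\big)^2+2\big(\sqrt{g_1g_2}-a_{12}\big)u_1u_2\\
&+2\big(\sqrt{g_2g_3}-a_{23}\big)u_2u_3+2\big(-a_{13}-\sqrt{g_1g_3}\big)u_1u_3 .
\end{align*}
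All four terms are nonnegative. Integrate against $\nu$ and use \eqref{eq:cov}.
\end{proof}

\subsection{Three curves in space}\label{ssec:helix}
\begin{prop}\label{prop:helix}
The circular arc and the two helices given, for $s\in[0,1]$, by
\[
q_2=(\cos s,\sin s,0),\qquad q_1=\tfrac12(\cos s,\sin s,\sqrt3),\qquad q_3=\tfrac12(\cos s,\sin s,-\sqrt3)
\]
have no Karcher mean.
\end{prop}
\begin{proof}
Here $a_{12}=\frac12\cos(x_1-x_2)$, $a_{23}=\frac12\cos(x_2-x_3)$ and $a_{13}\leq-\frac12$. Lemma~\ref{lem:calib} applies with $g_2=1/\sqrt2$ and $g_1=g_3=1/(2\sqrt2)$. Its bound is attained by
\begin{equation}\label{eq:twoatoms}
\nu_t=\tfrac12\delta_{(\sqrt2,1,0)}+\tfrac12\delta_{(0,1,\sqrt2)},\qquad t\in[0,1],
\end{equation}
whose path is $(t,t,t)$. Hence every optimal $\nu\in\M$ uses only the modes (A) and (B), and its path satisfies $x_1'+x_3'=2x_2'$. For $i=1,3$ we have $x_i=x_2$, and thus $x_i'=x_2'$, almost everywhere on $\{x_i'>0\}$. It follows that $x_1'=x_2'=x_3'$. So $\nu$ is the normalization of \eqref{eq:twoatoms}, which is not pure. We conclude by Theorem~\ref{thm:criterion}.
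\end{proof}
By Proposition~\ref{prop:limit}, all minimizing sequences converge here to the same varifold. It is carried by a horizontal circular arc, but its two directions point above and below the horizontal plane. Nearly optimal templates are thus ever finer zigzags around this arc.

\subsection{Three curves in the plane}
In the plane we synchronize the curves by means of small bumps placed in the gaps of a Cantor set of positive measure. The use of such a set is borrowed from Bruveris' proof of (B2).

\begin{thm}\label{thm:plane}
There are three regular $C^\infty$ plane curves that have no Karcher mean in $\R^d$, for any $d\geq2$.
\end{thm}
The construction is in Appendix~\ref{app:plane}. We can now give the full answer to the existence problem.

\begin{corollary}\label{cor:class}
Fix $d\geq1$, $N\geq2$ and the weights.
\begin{itemize}
\item Every family of $N$ regular $C^\infty$ curves in $\R^d$ has a Karcher mean if and only if $d=1$ or $N=2$.
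\item Every family of $N$ absolutely continuous curves in $\R^d$ has a Karcher mean if and only if $d=1$.
\end{itemize}
\end{corollary}
\begin{proof}
The case $d=1$ is Theorem~\ref{thm:scalar}. For $N=2$, combine Theorem~\ref{thm:criterion} with (B1) and (B2). For $N\geq3$ and $d\geq2$, take the example of Theorem~\ref{thm:plane} and replace $q_2$ by $N-2$ copies of $q_2/(N-2)$. This does not change the functional $G$ in \eqref{eq:G}.
\end{proof}

\subsection{An open set of data without means}
One could still hope that generic smooth data have a mean. This is not so.

\begin{thm}\label{thm:open}
Let $d\geq2$. There are four regular real analytic plane curves, two of which are segments, such that no family of four curves in $\R^d$ close enough to them in the $C^3$ norm has a Karcher mean.
\end{thm}
The four curves are given, for an explicit $\lambda>0$, by
\begin{equation}\label{eq:four}
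q_1=(1,2),\quad q_4=(1,-2)\ \text{ on }[0,\lambda],\qquad q_2(s)=(s,1),\quad q_3(s)=(s,-1)\ \text{ on }[10,11].
\end{equation}
The proof is in Appendix~\ref{app:open}. In applications one often factors out rotations too, replacing $\dist(c,c_i)$ by $\min_{O\in SO(d)}\dist(c,Oc_i)$. Stability lets us cover this case.

\begin{corollary}
For every $d\geq2$ there are four piecewise analytic curves in $\R^d$ without a Karcher mean modulo rotations.
\end{corollary}
\begin{proof}
Let $a$ be a piecewise constant SRVF whose values span $\R^d$ and are close to $(-1,0,\dots,0)$, so that they have negative inner products with all values of the functions \eqref{eq:four}. Let $\hat q_i$ be the concatenation of $\tau a$ and $q_i$. Suppose that $(\hat q_i)$ has a mean modulo rotations for arbitrarily large $\tau$. By \eqref{eq:G} and \eqref{eq:square}, there are then rotations $O_i$ maximizing $E^*((O_i\hat q_i)_i)$ such that $(O_i\hat q_i)$ has an ordinary mean. We may take $O_1=\mathrm{Id}$. Comparing with the trivial rotations,
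\[
4\tau\|a\|\leq E^*((O_i\hat q_i)_i)^{1/2}\leq\tau E^*((O_ia)_i)^{1/2}+\sum_i\|q_i\| .
\]
The energy of an alignment of $(O_ia)$ is $16\|a\|^2-\sum_{i<j}\|O_ia*x_i-O_ja*x_j\|^2$. Hence any limit point of $(O_i)$ as $\tau\to\infty$ makes all the curves with SRVF $O_ia$ coincide, and so $O_i\to\mathrm{Id}$.

For large $\tau$, Theorem~\ref{thm:open} thus applies to $(O_iq_i)$, and all values of $O_ia$ and $O_jq_j$ have negative inner products. Let $x$ be an optimal alignment of $(O_i\hat q_i)$. Truncating each $x_i$ to the two pieces gives alignments $y$ of $(\tau O_ia)$ and $z$ of $(O_iq_i)$, with $Q_x=Q_y+Q_z$ and $\prs{Q_y,Q_z}\leq0$. Therefore
\[
E(x)\leq E(y)+E(z)\leq E^*((\tau O_ia)_i)+E^*((O_iq_i)_i)\leq E(x),
\]
the last inequality by concatenation of alignments. So $z$ is optimal, which contradicts Theorem~\ref{thm:open}.
\end{proof}

\section{Conclusion}
The elastic template of a finite sample always exists for scalar functions. For curves it always exists as a varifold, but it can fail to be a curve, even for an open set of smooth data. In those cases no algorithm can converge to a minimizer of $J$, and one must either regularize the template or accept a varifold as the answer.

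Several variants are not treated here. We have not considered closed curves or the normalization to unit length. We do not know whether three real analytic plane curves always have a mean. Finally, the proof of Lemma~\ref{lem:mono} uses the finiteness of the sample, and we do not know whether Theorem~\ref{thm:scalar} extends to every probability law with a finite second moment.

\appendix
\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}
Since $x$ is normalized, $\sum_{i,\sigma}m_i^\sigma=1$. Almost every $t_0\in C\cap(0,L)$ is a Lebesgue point of all the functions $m_i^\sigma$, and a density point of each set $\{m_i^\sigma=0\}$ to which it belongs. Fix such a point. Call a pair $(i,\sigma)$ \emph{active} if $m_i^\sigma(t_0)>0$, and let $A^\sigma$ be the set of those $i$. The sets $A^+$ and $A^-$ are nonempty and disjoint.

Let $T=[t_0-h,t_0+h]$ and
\[
a_i^\sigma\doteq\int_Tm_i^\sigma=\big|\{q_i=\sigma1\}\cap x_i(T)\big| .
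\]
There is $\kappa>0$ such that $a_i^\sigma\geq\kappa h$ for all active pairs and small $h$. Let $b$ be the largest $a_i^\sigma$ over the inactive pairs. It is enough to prove that $b=0$ for small $h$, because each index has at least one inactive sign.

\paragraph{Upper bound along $x$.}
The contribution of $T$ to $\Phi(x)$ is
\[
\Phi_T(x)=2h+\sum_\sigma\sum_{i\neq k}\int_T\sqrt{m_i^\sigma m_k^\sigma}.
\]
A term with two active pairs is at most $\sqrt{a_i^\sigma a_k^\sigma}$. The subset of $T$ where some inactive $m_k^\sigma$ is positive has measure $e(h)=o(h)$. Since $m_i^\sigma\leq1$, a term containing an inactive pair $(k,\sigma)$ is at most $\int_T\sqrt{m_k^\sigma}\leq\sqrt{b\,e(h)}$. Thus
\begin{equation}\label{eq:upper}
\Phi_T(x)\leq2h+\Sigma+2N^2\sqrt{b\,e(h)},\qquad
\Sigma\doteq\sum_\sigma\ \sum_{i\neq k\in A^\sigma}\sqrt{a_i^\sigma a_k^\sigma}.
\end{equation}

\paragraph{A competitor.}
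Suppose $b>0$. By symmetry we may assume $b=a_j^+$ with $j\notin A^+$. When $a_i^\sigma>0$, define a continuous nondecreasing surjection $F_i^\sigma:x_i(T)\to[0,1]$ by
\[
F_i^\sigma(s)\doteq\big|\{q_i=\sigma1\}\cap[x_i(t_0-h),s]\big|\,/\,a_i^\sigma .
\]
We claim that there is a nondecreasing path $y$ on $T$, with the same endpoints as $x$ and with $\sum_iy_i=\sum_ix_i$, such that
\begin{equation}\label{eq:sync}
F_i^+(y_i)\text{ does not depend on }i\in A^+\cup\{j\},\qquad F_i^-(y_i)\text{ does not depend on }i\in A^- .
\end{equation}

Assume first that the $F_i^\sigma$ involved are homeomorphisms. For $r\in[0,1]$, put $y_i=(F_i^+)^{-1}(r)$ for $i\in A^+\cup\{j\}$. Put $r^-=F_j^-(y_j)$ if $j\in A^-$, and $r^-=r$ otherwise. Then put $y_i=(F_i^-)^{-1}(r^-)$ for $i\in A^-\setminus\{j\}$. There is no conflict, since $j$ is the only index that can belong to both groups. Let the remaining coordinates be affine in $r$, and reparametrize the path by $\sum_iy_i$, which makes it $1$-Lipschitz. In general, approximate each $F_i^\sigma$ uniformly by increasing homeomorphisms and apply the Arzel\`a--Ascoli theorem. This proves the claim.

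Differentiating \eqref{eq:sync} shows that, along $y$, the functions $m_i^\sigma/a_i^\sigma$ coincide within each of the two groups. Their integral is $1$, so $\int_T\sqrt{m_i^\sigma m_k^\sigma}=\sqrt{a_i^\sigma a_k^\sigma}$ within each group. As $A^+$ is nonempty,
\[
\Phi_T(y)\geq2h+\Sigma+2\sqrt{\kappa hb}.
\]
For small $h$ this exceeds the bound \eqref{eq:upper}, which contradicts the maximality of $x$. Hence $b=0$. \qed

\section{Proof of Theorem~\ref{thm:plane}}\label{app:plane}
\subsection{Construction}
Let $K\subset[0,1]$ be the Smith--Volterra--Cantor set, of measure $1/2$. Call its gaps positive or negative according to the parity of their generation. Every open interval meeting $K$ contains gaps of both signs. Enumerate the gaps as $G_1,G_2,\dots$, choose $b_n\in C^\infty(\R)$ positive on $G_n$ and zero elsewhere, and set
\[
\psi\doteq\sum_n\operatorname{sign}(G_n)\,\varepsilon_nb_n ,
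\]
with $\varepsilon_n>0$ to be chosen. Let $\kappa=\sqrt3$. Define $\rho^\pm$ to be $2e^{4\kappa|\psi|}$ on the gaps of sign $\pm$, to be $1$ on $K$, and to be $0$ on the other gaps. Let $X^\pm(s)\doteq\int_0^s\rho^\pm$. The function $X^\pm$ is constant only on the closed gaps of the opposite sign, so we can define $\psi^\pm$ on $[0,X^\pm(1)]$ by
\[
\psi^\pm\circ X^\pm=\max(\pm\psi,0).
\]

Each $\psi^\pm$ is a sum of bumps with disjoint interiors, one for each gap of sign $\pm$. Up to translation, the bump of $G_n$ is $\varepsilon_nb_n\circ Y^{-1}$, where $Y$ is a primitive of $2\exp(4\kappa\varepsilon_nb_n)$. It is smooth, depends only on $\varepsilon_n$, and tends to $0$ in every $C^k$ norm as $\varepsilon_n\to0$. Choose $\varepsilon_n$ so that both this bump and $\varepsilon_nb_n$ have $C^n$ norm at most $2^{-n}/10$. Then $\psi$ and $\psi^\pm$ are $C^\infty$ and bounded by $1/10$. With $\mathbf e(\alpha)\doteq(\cos\alpha,\sin\alpha)$, the three curves are given by
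\[
q_1=\mathbf e(\pi/3+\psi^+),\qquad q_2=\mathbf e(\psi),\qquad q_3=\mathbf e(-\pi/3-\psi^-).
\]

\subsection{The relaxed solution}
Take
\[
g_1=\frac{e^{-2\kappa\psi^+}}{2\sqrt2},\qquad g_2=\frac{e^{2\kappa|\psi|}}{\sqrt2},\qquad g_3=\frac{e^{-2\kappa\psi^-}}{2\sqrt2}.
\]
By strict concavity of $\log\cos$, we have $\cos(\pi/3+s)\leq\frac12e^{-\kappa s}$ for $|s|\leq1/5$, with equality only at $s=0$. Hence
\[
a_{12}\leq\tfrac12e^{-\kappa\psi^+(x_1)+\kappa\psi(x_2)}\leq\sqrt{g_1g_2},
\]
with equality throughout exactly when $\psi^+(x_1)=\psi(x_2)$. The same argument applies to $a_{23}$, and $a_{13}\leq-\frac12<-\sqrt{g_1g_3}$. So Lemma~\ref{lem:calib} applies, and its modes are
\begin{align*}
&\text{(A)}\qquad u_3=0,\quad u_1^2=2e^{4\kappa|\psi(x_2)|}u_2^2,\quad\psi^+(x_1)=\psi(x_2);\\
&\text{(B)}\qquad u_1=0,\quad u_3^2=2e^{4\kappa|\psi(x_2)|}u_2^2,\quad\psi^-(x_3)=-\psi(x_2).
\end{align*}
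The bound of the lemma is attained. Indeed, let $\nu_t$ be $\delta_{(\sqrt{\rho^+},1,0)}$ on the positive gaps, $\delta_{(0,1,\sqrt{\rho^-})}$ on the negative gaps, and the measure \eqref{eq:twoatoms} on $K$. Its path is $(X^+(t),t,X^-(t))$, and it uses only the two modes.

\subsection{Absence of a pure solution}
Suppose that $x$ is a normalized optimal alignment. At almost every time, $u=\sqrt{x'}$ is in mode (A) or (B). Let $F(s)\doteq|\{\psi^+>0\}\cap[0,s]|$. The derivatives of $F\circ x_1$ and $F\circ X^+\circ x_2$ are
\[
\one_{\{\psi^+(x_1)>0\}}\,x_1'\qquad\text{and}\qquad\one_{\{\psi(x_2)>0\}}\,\rho^+(x_2)\,x_2' .
\]
They are equal in mode (A), and both vanish in mode (B). Hence $F\circ x_1=F\circ X^+\circ x_2$.

Let $K'$ be $K$ without $0$, $1$ and the endpoints of the gaps. Positive gaps accumulate on both sides of every $s\in K'$, so $F$ takes the value $F(X^+(s))$ only at $X^+(s)$. Therefore $x_1=X^+\circ x_2$ on the set $D\doteq\{t:x_2(t)\in K',\ x_2'(t)>0\}$. This set has positive measure, since $\int_Dx_2'=|K|$. Almost everywhere on $D$ we get $x_1'=\rho^+(x_2)x_2'=x_2'$. But on $D$ the two modes give $x_1'=2x_2'$ or $x_1'=0$, a contradiction.

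So there is no optimal alignment. This remains true when the plane is embedded in $\R^d$, and Theorem~\ref{thm:criterion} ends the proof. \qed

\section{Proof of Theorem~\ref{thm:open}}\label{app:open}
We first solve the relaxed problem for the data \eqref{eq:four}, by a calibration in the spirit of Miele's use of Green's theorem \cite{Miele}. We then show that, for nearby data, an optimal alignment could switch at most once between the two modes. The sign that makes this work is the strict form of Kelley's condition for singular extremals \cite{KKM}.

\subsection{A dual inequality}
For nonzero vectors $q_1,\dots,q_N$ and $f\in(0,\infty)^N$, let
\[
H(\theta)\doteq\sum_i\frac{\prs{\theta,q_i}_+^2}{f_i},\qquad\theta\in\mathbb S^{d-1}.
\]
Since $|\sum_iq_iu_i|=\max_\theta\sum_i\prs{\theta,q_i}u_i$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
\max_{u\in U}\ \frac{|\sum_iq_iu_i|^2}{\sum_if_iu_i^2}=\max_\theta H(\theta).
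\end{equation}
Moreover, the maximizers $u$ are the vectors proportional to $(\prs{\theta,q_i}_+/f_i)_i$, with $\theta$ a maximizer of $H$. For $N=4$ we shall use the matrices
\[
M_A\doteq\sum_{i=1}^3\frac{q_iq_i^T}{f_i},\qquad M_B\doteq\sum_{i=2}^4\frac{q_iq_i^T}{f_i}.
\]

\subsection{The relaxed solution for the reference data}\label{ssec:ref}
Write $(\xi,\eta)=(x_2,x_3)\in[10,11]^2$ and $p=\xi\eta\geq100$. Let $k=k(p)\in(0,1/2)$ be the solution of
\begin{equation}\label{eq:k}
\frac1{1-k}+\frac4{1-k/p}=6 .
\end{equation}
It exists and is unique, since the left side is increasing in $k$, equals $5$ at $0$ and exceeds $6$ at $1/2$. Define
\[
P\doteq\frac{\xi(\xi+\eta)}k,\qquad R\doteq\frac{\eta(\xi+\eta)}k,\qquad\bar f\doteq(6,P,R,6),
\]
and take $f=\bar f$ in this subsection. In the plane of the curves,
\[
\frac{q_2q_2^T}P+\frac{q_3q_3^T}R=\operatorname{diag}(k,k/p).
\]

\paragraph{The two modes.}
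Let $\vartheta_1=1/(1-k)\in(1,2)$ and $\vartheta_2=2/(1-k/p)\in(2,3)$. Put $\vartheta^A=(\vartheta_1,\vartheta_2)$ and $\vartheta^B=(\vartheta_1,-\vartheta_2)$. By \eqref{eq:k}, $\prs{\vartheta^A,q_1}=6$, and so $M_A\vartheta^A=\vartheta^A$. The trace of $M_A$ is $k+k/p+5/6<2$, so $1$ is its largest eigenvalue and is simple. The vector $\vartheta^A$ has positive inner products with $q_1,q_2,q_3$ and a negative one with $q_4$. The same statements hold for $M_B$ and $\vartheta^B$, with $q_1$ and $q_4$ exchanged.

If $\prs{\theta,q_4}\leq0$, then $H(\theta)\leq\theta^TM_A\theta\leq1$, with equality only in the direction of $\vartheta^A$. If $\prs{\theta,q_1}\leq0$, the same holds with $B$. In the remaining case $\theta_1>2|\theta_2|$, so $\theta_2^2<1/5$ and
\[
H(\theta)\leq\big(\tfrac13+k\big)\theta_1^2+\big(\tfrac43+\tfrac kp\big)\theta_2^2\leq\tfrac56+\tfrac{101}{200}\,\theta_2^2<1 .
\]
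By \eqref{eq:dual}, $|\sum_iq_iu_i|^2\leq\sum_i\bar f_iu_i^2$ for $u\geq0$, with equality exactly on the rays spanned by
\[
u^A=\Big(1,\frac{\xi\vartheta_1+\vartheta_2}P,\frac{\eta\vartheta_1-\vartheta_2}R,0\Big),\qquad
u^B=\Big(0,\frac{\xi\vartheta_1-\vartheta_2}P,\frac{\eta\vartheta_1+\vartheta_2}R,1\Big).
\]
On the diagonal $\xi=\eta$ we have
\begin{equation}\label{eq:order}
u_2^A=u_3^B>u_3^A=u_2^B>0 .
\end{equation}

\paragraph{The optimal path.}
Differentiating \eqref{eq:k} gives
\[
k'\Big(\frac1{(1-k)^2}+\frac4{p(1-k/p)^2}\Big)=\frac{4k}{p^2(1-k/p)^2},
\]
so that $0<k'\leq4k/p^2$. A direct computation gives
\begin{equation}\label{eq:curl}
R_\xi-P_\eta=(\eta-\xi)\,r,\qquad r\doteq\frac1k\Big(1-(\xi+\eta)^2\frac{k'}k\Big)\geq\frac1k\Big(1-4\Big(\frac1\xi+\frac1\eta\Big)^2\Big)>0 .
\end{equation}
Let $W(\xi,\eta)\doteq\int_{10}^\xi(P+R)(s,s)ds+\int_\xi^\eta R(\xi,s)ds$. Then $W_\eta=R$ and $W_\xi=P+D$, where $D\doteq\int_\xi^\eta(s-\xi)r(\xi,s)ds$ vanishes on the diagonal and is positive elsewhere. For every varifold alignment,
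\begin{equation}\label{eq:bound}
\tE(\nu)\leq12\lambda+\int(P\xi'+R\eta')dt=12\lambda+W(11,11)-\int D\,\xi'dt\leq12\lambda+W(11,11).
\end{equation}

For $t\in[10,11]$, evaluate $u^A$ and $u^B$ at $(t,t)$ and set
\[
\zeta(t)\doteq\big((u_2^A)^2+(u_3^A)^2\big)^{-1},\qquad\lambda\doteq\int_{10}^{11}\zeta(t)\,dt .
\]
This defines the constant $\lambda$ in \eqref{eq:four}. By \eqref{eq:order}, $\nu_t=\zeta(t)(\delta_{u^A}+\delta_{u^B})$ is a varifold alignment with $\xi=\eta=t$, and it achieves equality in \eqref{eq:bound}.

Now let $\nu\in\M$ be any optimal element. It is carried by the two rays, so $\xi'>0$ almost everywhere. Then $\int D\xi'=0$ gives $\xi\equiv\eta$. By \eqref{eq:order}, $\xi'=\eta'$ forces $\nu_t$ to charge both rays for almost every $t$. In particular
\begin{equation}\label{eq:both}
x_1'>0\quad\text{and}\quad x_4'>0\quad\text{almost everywhere.}
\end{equation}

\subsection{Perturbation}
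Regular curves that are close in $C^3$ have SRVFs that are close in $C^2$. If the theorem were false, there would be $q_i^n\to q_i$ in $C^2(I_i,\R^d)$ and, by Theorem~\ref{thm:criterion}, normalized optimal alignments $x^n$ of $(q_i^n)$. We extend the $q_i^n$ slightly beyond $I_i$, keeping the $C^2$ convergence to the affine functions \eqref{eq:four}.

\paragraph{Step 1: multipliers.}
The alignment $x^n$ maximizes $\int|Q|^2dt$, where $Q=\sum_iq_i^n(x_i)u_i$, among the trajectories of $x_i'=u_i^2$ with measurable control $u\in U$, fixed endpoints and free final time. Indeed, these trajectories are exactly the normalized alignments. Pontryagin's maximum principle for autonomous problems with free final time \cite[Chapter II]{PBGM} gives $p_0\in\{0,1\}$ and a Lipschitz function $f^n$, with $(p_0,f^n)\neq0$, such that $\mathcal H\doteq p_0|Q|^2-\sum_if_iu_i^2$ satisfies
\[
(f^n)'=\partial_x\mathcal H,\qquad\mathcal H(x^n,f^n,u^n)=\max_{u\in U}\mathcal H(x^n,f^n,u)=0
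\]
almost everywhere. If $p_0=0$, then $f^n$ is constant and nonnegative, with $f_i^n(u_i^n)^2=0$. As every coordinate moves, $f^n=0$, which is excluded. So $p_0=1$.

Testing $u=e_i$ gives $f_i^n\geq|q_i^n|^2$, which is bounded below by a positive constant. The derivatives $(f^n)'$ are uniformly bounded, and so is $\int\sum_if_i^n(u_i^n)^2dt=E(x^n)$. Since $\int(u_i^n)^2dt=|I_i|$, the $f^n$ are uniformly bounded. Along a subsequence, $(x^n,f^n)\to(x,f)$ uniformly, and the pure measures of $x^n$ converge to some $\nu\in\M$ with path $x$. By Lemma~\ref{lem:cont}, $\nu$ is optimal for the reference data.

In the limit, $\sum_if_iu_i^2-|Q_\nu|^2$ is nonnegative on $[0,L]\times U$ and has zero integral for $\nu$. By Section~\ref{ssec:ref}, it therefore vanishes at $u^A$ and at $u^B$ for almost every $t$. At such a zero, $f_iu_i=\prs{Q_\nu,q_i}$ for each $i$ with $u_i>0$. The vector $\bar f$ satisfies the same equations, and every index is positive in $u^A$ or in $u^B$. Hence $f=\bar f$ along $x$. We denote by $\Lambda$ the compact arc traced by $(x,f)$.

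\paragraph{Step 2: the switching function.}
For $\alpha\in\{A,B\}$, let $h_\alpha(x,f)$ be the largest eigenvalue of $M_\alpha$, formed with the data $q_i^n(x_i)$. For the reference data this eigenvalue is simple on $\Lambda$. So, on a fixed neighbourhood of $\Lambda$, the functions $h_\alpha$ are $C^2$ for large $n$ and converge in $C^2$ to those of the reference data.

On a small such neighbourhood and for large $n$, every maximizer of $H$ is close to the direction of $\vartheta^A$ or of $\vartheta^B$. Near the direction of $\vartheta^\alpha$ we have $H(\theta)=\theta^TM_\alpha\theta$, because the signs of the inner products found in Section~\ref{ssec:ref} are strict. A top eigenvector of $M_\alpha$ lies there too. Hence $\max H=\max(h_A,h_B)$.

By \eqref{eq:dual} and Step 1, $\max(h_A,h_B)=1$ along $(x^n,f^n)$, and at almost every time the control is in one mode $\alpha$. This means that $h_\alpha=1$ and $u_i=\sqrt m\,\prs{\theta,q_i^n}_+/f_i$, where $\theta$ is a unit top eigenvector of $M_\alpha$ and $m$ lies between two positive constants. In mode $A$ we have $u_4=0$, and in mode $B$ we have $u_1=0$. Also $Q=\sqrt m\,M_\alpha\theta=\sqrt m\,\theta$. For the three indices of the mode,
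\[
\partial_{f_i}h_\alpha=-\frac{\prs{\theta,q_i^n}^2}{f_i^2},\qquad
\partial_{x_i}h_\alpha=\frac{2\prs{\theta,q_i^n}\prs{\theta,(q_i^n)'}}{f_i},
\]
and both derivatives vanish for the fourth index. The equations $x_i'=u_i^2$ and $f_i'=2u_i\prs{Q,(q_i^n)'}$ thus say that $(x^n,f^n)'=mZ_\alpha$, where
\[
Z_\alpha\doteq\sum_i\big(-\partial_{f_i}h_\alpha\,\partial_{x_i}+\partial_{x_i}h_\alpha\,\partial_{f_i}\big).
\]
After a bi-Lipschitz change of time we may take $m=1$.

Let $\beta\doteq Z_Ah_B=-Z_Bh_A$, a $C^1$ function, and let $\Delta\doteq h_A-h_B$ along the trajectory. Since $Z_\alpha h_\alpha=0$, we have $\Delta'=-\beta$ in both modes. So $\Delta$ is $C^{1,1}$, and $\Delta''=-Z_\alpha\beta$ almost everywhere in mode $\alpha$.

\paragraph{Step 3: the sign of $\Delta''$.}
We claim that $Z_A\beta<0<Z_B\beta$ on $\Lambda$ for the reference data. On the manifold $\mathcal S\doteq\{f=\bar f(\xi,\eta)\}$ we have $h_A=h_B=1$, and $v_i^\alpha\doteq-\partial_{f_i}h_\alpha=(u_i^\alpha)^2/(\vartheta_1^2+\vartheta_2^2)$. The functions $h_\alpha$ do not depend on $x_1$ or $x_4$. Differentiating $h_\alpha=1$ along $\mathcal S$ gives
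\[
\partial_\xi h_\alpha=v_2^\alpha P_\xi+v_3^\alpha R_\xi,\qquad\partial_\eta h_\alpha=v_2^\alpha P_\eta+v_3^\alpha R_\eta .
\]
Therefore, on $\mathcal S$,
\[
\beta=\delta\,(R_\xi-P_\eta)=\delta\,r\,(\eta-\xi),\qquad\delta\doteq v_2^Av_3^B-v_3^Av_2^B .
\]
On $\Lambda$ we have $R_\xi=P_\eta$. The same formulas then show that $Z_\alpha$ annihilates $f_1$, $f_2-P$, $f_3-R$ and $f_4$, so that it is tangent to $\mathcal S$. Hence $Z_\alpha\beta=\delta\,r\,(v_3^\alpha-v_2^\alpha)$ on $\Lambda$. By \eqref{eq:order}, $\delta>0$, $v_3^A<v_2^A$ and $v_3^B>v_2^B$. With \eqref{eq:curl}, this proves the claim.

\paragraph{Step 4: conclusion.}
By the $C^2$ convergence, these strict signs persist along $(x^n,f^n)$ for large $n$. So at almost every time, either the mode is $A$, with $\Delta\geq0$ and $\Delta''>0$, or the mode is $B$, with $\Delta\leq0$ and $\Delta''<0$. Since $\Delta''=0$ almost everywhere on $\{\Delta=0\}$, this set is negligible.

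On a component of $\{\Delta\neq0\}$ the function $|\Delta|$ is convex, so it cannot vanish at both ends. Each component thus contains an endpoint of the time interval. There are at most two components, and the mode changes at most once. In the original time, $x_1^n$ or $x_4^n$ is therefore constant on an interval of length $L/2$. The same is then true of $x_1$ or $x_4$ in the limit, which contradicts \eqref{eq:both}. \qed

\begin{thebibliography}{99}
\bibitem{BHK} M.~Bauer, E.~Hartman, and E.~Klassen. The square root normal field distance and unbalanced optimal transport. arXiv:2105.06510, 2021.
\bibitem{BMS} M.~Bonafini, O.~Minevich, and B.~Schmitzer. Hellinger--Kantorovich barycenter between Dirac measures. arXiv:2206.11211, 2022.
\bibitem{Bruveris} M.~Bruveris. Optimal reparametrizations in the square root velocity framework. \emph{SIAM J. Math. Anal.}, 48(6):4335--4354, 2016.
\bibitem{COJS} A.~Chabassier, J.~Olivier, J.~Josse, and E.~Scornet. Shape-preserving treatment effects for functional outcomes. arXiv:2610.35180, 2026.
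\bibitem{CCT} B.~Charlier, N.~Charon, and A.~Trouv\'e. The fshape framework for the variability analysis of functional shapes. arXiv:1404.6039, 2014.
\bibitem{CI} G.~Cristinelli and J.~A. Iglesias. Towards sparse optimization over convex loops: equivalence of square root velocity distance and Wasserstein--Fisher--Rao. arXiv:2603.22009, 2026.
\bibitem{FMS} G.~Friesecke, D.~Matthes, and B.~Schmitzer. Barycenters for the Hellinger--Kantorovich distance over $\R^d$. arXiv:1910.14572, 2019.
\bibitem{Grasmair} M.~Grasmair. A square root velocity framework for curves of bounded variation. arXiv:2203.06633, 2022.
\bibitem{KKM} H.~J. Kelley, R.~E. Kopp, and H.~G. Moyer. Singular extremals. In \emph{Topics in Optimization}. Academic Press, 1967.
\bibitem{LRK} S.~Lahiri, D.~Robinson, and E.~Klassen. Precise matching of PL curves in $\R^N$ in the square root velocity framework. arXiv:1501.00577, 2015.
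\bibitem{MRSS} J.~S. Marron, J.~O. Ramsay, L.~M. Sangalli, and A.~Srivastava. Functional data analysis of amplitude and phase variation. \emph{Statist. Sci.}, 30(4):468--484, 2015.
\bibitem{Miele} A.~Miele. Extremization of linear integrals by Green's theorem. In \emph{Optimization Techniques}. Academic Press, 1962.
\bibitem{MNW} D.~G. Mixon, T.~Needham, and N.~Willey. Certifiably correct Fr\'echet means in orbit spaces. arXiv:2610.24191, 2026.
\bibitem{PBGM} L.~S. Pontryagin, V.~G. Boltyanskii, R.~V. Gamkrelidze, and E.~F. Mishchenko. \emph{The Mathematical Theory of Optimal Processes}. Interscience, 1962.
\bibitem{SK} A.~Srivastava and E.~Klassen. \emph{Functional and Shape Data Analysis}. Springer, 2016.
\bibitem{SKJJ} A.~Srivastava, E.~Klassen, S.~H. Joshi, and I.~H. Jermyn. Shape analysis of elastic curves in Euclidean spaces. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 33(7):1415--1428, 2011.
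\bibitem{SWKKM} A.~Srivastava, W.~Wu, S.~Kurtek, E.~Klassen, and J.~S. Marron. Registration of functional data using Fisher--Rao metric. arXiv:1103.3817, 2011.
\bibitem{TY} A.~Trouv\'e and L.~Younes. On a class of diffeomorphic matching problems in one dimension. \emph{SIAM J. Control Optim.}, 39(4):1112--1135, 2000.
\bibitem{Young} L.~C. Young. \emph{Lectures on the Calculus of Variations and Optimal Control Theory}. Saunders, 1969.
\end{thebibliography}

\end{document}
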